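\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Tv}{\mathbf{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dm}{d_{\max}}

\title{The Optimal Threshold for Noisy Non-Adaptive Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact thresholds for noisy non-adaptive group testing with sublinearly many defectives are known for particular random designs. Whether another design can do better has remained open, except in the sparse range where channel capacity is attained. We determine the threshold over \emph{all} non-adaptive designs. The result holds for every noisy binary-input channel, with an arbitrary output alphabet, and for $k$ defectives among $p$ items with $k\to\infty$ and $k=o(p)$. Below the threshold, every design and decoder has error probability tending to one. Above it, the near-constant weight design succeeds, and so does a spatially coupled design with decoding time $O(p\log^2p)$. For symmetric noise, this shows that the threshold of Chen and Scarlett is optimal, answering their main open question.
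\end{abstract}

\section{Introduction}

In group testing, a small set of defective items is to be found by testing pools of items. An ideal test reports whether its pool contains a defective, and a noisy test reports this bit through a random channel. The basic question is how many tests are needed when all pools are chosen in advance \cite{AJS}.

For ideal tests the answer is known, including the leading constant \cite{Opt,Bay}. For noisy tests, Chen and Scarlett \cite{CS} found the exact thresholds of the Bernoulli and near-constant weight designs under symmetric noise. Coja-Oghlan \emph{et al.}\ \cite{SC} attained the latter threshold efficiently and extended it to all channels with binary output. The exact recovery converses in both papers concern specific random designs, and both leave open whether a different design could use fewer tests.

In this paper, we show that none can. We prove a \emph{strong converse for arbitrary designs} and match it with an efficient scheme. Both results cover more channels and more sparsity regimes than the earlier design-specific thresholds.

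\subsection{Problem Setup}

There are $p$ items, and the defective set $S$ is uniform over the $k$-subsets of $[p]$. A design is a list of $n$ subsets of $[p]$, called tests. It may be random, but is independent of $S$. Let $U_t=1$ if test $t$ contains a defective, and $U_t=0$ otherwise. Given $S$ and the design, the outcomes $\Yv=(Y_1,\dots,Y_n)$ are independent, with $Y_t\sim W_{U_t}$.

Here $W_0,W_1$ are fixed probability measures on an arbitrary measurable space, with densities $w_0,w_1$ relative to $\mu=W_0+W_1$. Our only assumption is that
\begin{equation}
z_0:=\int\min\{w_0,w_1\}\,d\mu\in(0,1).
\end{equation}
This excludes just the useless channel ($z_0=1$) and the noiseless channel ($z_0=0$). Symmetric noise of level $\rho\in(0,\frac12)$ is the case $W_0=\mathrm{Bernoulli}(\rho)$, $W_1=\mathrm{Bernoulli}(1-\rho)$.

A decoder sees the design and $\Yv$ and returns $\widehat S$. Its error probability is $\pe=\PP(\widehat S\ne S)$. We let $p\to\infty$ with
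\begin{equation}\label{eq:regime}
k\to\infty,\qquad k=o(p),\qquad \frac{\log k}{\log p}\to\theta\in[0,1].
\end{equation}
The last condition can always be arranged by passing to subsequences.

In the \emph{near-constant weight design} with parameter $\nu>0$, each item independently makes $\Delta\sim\nu n/k$ placements into tests, uniformly and with replacement.

\textbf{Note on notation.} Logarithms are natural, and $D(\cdot\|\cdot)$ is relative entropy. Implied constants may depend on the channel and on other fixed parameters, but never on the design. ``With high probability'' means with probability $1-o(1)$.

\subsection{Related Work}

\textbf{Noiseless group testing.} For $k=\Theta(p^\theta)$ with $\theta\in(0,1)$, the optimal number of tests is $\max\{k\log_2\frac pk,\,k\log k/\log^22\}$ \cite{Opt}; see \cite{Bay} for denser regimes. The converse finds items all of whose tests contain another defective, using a correlation inequality as in \cite{Ald}.

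\textbf{Noisy group testing.} The closest results are the following.
\begin{itemize}
\item For symmetric noise and $\theta\in(0,1)$, \cite{CS} gives the threshold $n^*_{\rm NC}(\nu)$ of the near-constant weight design.
\item For binary outputs and $\theta\in(0,1)$, the polynomial-time algorithm SPEX of \cite{SC} uses $(1+o(1))m_{\rm SPEX}$ tests. This is shown there to be necessary for the constant column design.
\item For arbitrary designs, the lower bounds known to us are the capacity bound \cite{SC16,SC}, the noiseless bound above, and bounds valid even for adaptive testing, such as $k\log k/\log\frac{1-\rho}{\rho}$ for symmetric noise \cite{Sca}.
\end{itemize}

\textbf{Other settings.} When items are defective with constant probability, Hintze \emph{et al.}\ \cite{HKSZ} found the optimal threshold over all designs for binary outputs. They analyze a decoder that is told the status of all items but one, an idea from community detection \cite{AS}. We use the same idea, and their formula is the discrete counterpart of our case $\theta=1$.

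\subsection{Overview of Our Results}

For $q\in(0,1]$ and $s\in(0,1)$, let $Q_q=qW_0+(1-q)W_1$, and define
\begin{gather}
I(q)=qD(W_0\|Q_q)+(1-q)D(W_1\|Q_q),\qquad Z(s)=\int w_1^{1-s}w_0^s\,d\mu,\\
F(q,s)=-\log\big(1-q+qZ(s)\big),\qquad \omega(s)=\theta+(1-\theta)s,\\
g(q)=\sup_{0<s<1}\frac{F(q,s)}{\omega(s)},\qquad \Psi(q)=g(q)\log\frac1q,
\end{gather}
with $I(1)=\Psi(1)=0$. The variable $q$ is the probability that a test contains no defective. The threshold is
\begin{equation}\label{eq:threshold}
n^*=c^*k\log p,\qquad c^*=\inf_{0<q<1}c(q),\qquad c(q)=\max\Big\{\frac{1-\theta}{I(q)},\frac1{\Psi(q)}\Big\}.
\end{equation}

\begin{thm}[Converse for Arbitrary Designs]\label{thm:conv}
Fix $\eta\in(0,1)$. If $n\le(1-\eta)n^*$, then $\pe\to1$ for every sequence of non-adaptive designs and decoders.
\end{thm}

\begin{thm}[Achievability via Near-Constant Weight Designs]\label{thm:nc}
Fix $\nu>0$ and $c>c(e^{-\nu})$. Under the near-constant weight design with parameter $\nu$ and $n\sim ck\log p$, there is a decoder with $\pe\to0$.
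\end{thm}

\begin{thm}[Efficient Achievability]\label{thm:eff}
Fix $\eta>0$. There is a random design with $n\le(1+\eta)n^*$, and a decoder using $O(p\log^2p)$ arithmetic operations, such that $\pe\to0$.
\end{thm}

\begin{cor}[Optimality of the Known Thresholds]\label{cor}
Let $k=\Theta(p^\theta)$ with $\theta\in(0,1)$.
\begin{enumerate}
\item[(a)] Under symmetric noise, $n^*_{\rm NC}(\nu)\sim c(e^{-\nu})k\log p$, and $\inf_\nu n^*_{\rm NC}(\nu)\sim n^*$.
\item[(b)] For every channel with binary output, $m_{\rm SPEX}\sim n^*$.
\end{enumerate}
Hence both thresholds are optimal among all non-adaptive designs.
\end{cor}

\textbf{Discussion.} The first term of $c(q)$ says that the tests must carry $\log\binom pk$ nats in total. The second says that each item must be classifiable when all other items are known. At $\theta=0$ the first term dominates, and $1/c^*$ is the channel capacity. At $\theta=1$ only the second remains:
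\[
\frac1{c^*}=\max_{0<q<1}\ \log q\cdot\log\Big(1-q+q\inf_sZ(s)\Big).
\]
For example, with $\rho=0.11$ and $\theta\to1$, Theorem \ref{thm:conv} requires about $6.73\,k\log p$ tests. The best of the earlier general bounds listed above gives about $2.08\,k\log p$.

The main new result is Theorem \ref{thm:conv}. For $\theta\in(0,1)$, Theorem \ref{thm:nc} is due to \cite{CS} under symmetric noise, and polynomial-time achievability is due to \cite{SC} for binary outputs. We give short proofs of both in the general setting.

\section{Outline of Converse Proof}

The noiseless converse of \cite{Opt} reduces to $\theta$ near one by discarding items. Under noise, the second term of $c(q)$ depends on $p$ as well as $k$, so discarding items weakens the bound. We work at the given $\theta$ instead.

\textbf{Two necessary conditions.} We make the items defective independently, and remove very large tests and items of very high degree. Let $q_t$ be the probability that test $t$ contains no defective. We show that, up to factors $1+o(1)$, recovery requires
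\begin{equation}\label{eq:two}
\sum_tI(q_t)\ge(1-\theta)k\log p\qquad\text{and}\qquad\sum_t\Psi(q_t)\ge k\log p.
\end{equation}
The first condition follows from an information density argument.

\textbf{Discussion of the second condition.} If it fails, then a constant fraction of the items are hard to classify even when all other items are known. Overlaps between an item's tests cannot repair this, by a convex ordering argument. The remaining difficulty is that errors on different items might all occur together on a rare event. We exclude this by showing that the total difficulty of a best family of defectives sharing no test is a self-bounding function of $S$. The resulting bound is strong enough to transfer back to a known number of defectives.

\textbf{Mixing test sizes does not help.} The two conditions favor different values of $q_t$, so a design might gain by using several test sizes. The function $I$ is concave. We prove that $\Psi$ is concave as well, for every channel, although it is defined by a supremum. Jensen's inequality then reduces \eqref{eq:two} to \eqref{eq:threshold}.

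\section{Outline of Achievability Proofs}

Both decoders have two stages. The first finds $S$ up to a small fraction of errors, and accounts for the term involving $I$. For the near-constant weight design it is maximum-likelihood decoding, analyzed by information densities in the spirit of \cite{SC15,CS}. For Theorem \ref{thm:eff} we use spatial coupling, following \cite{Opt,SC}, and decode one compartment of items at a time. Our version has a bounded number of compartments and needs no seed.

The second stage accounts for the term involving $\Psi$. It repeatedly reclassifies each item using the tests that the current estimate leaves unexplained. Expansion of the design halves the number of errors in every round. This clean-up idea is also from \cite{Opt,SC}.

\section{Conclusion}

We have found the optimal number of non-adaptive tests, to first order, for every noisy binary-input channel in the regime \eqref{eq:regime}. The near-constant weight design with a suitable $\nu$ is always optimal, and efficient decoding costs no additional tests to first order. Our results do not address the width of the transition, adaptive testing, or noise that depends on the number of defectives in a pool.

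\appendix
\section*{Appendix}

\section{Roadmap of the Proofs}

Appendix \ref{app:prop} establishes two properties of the threshold, and Appendix \ref{app:conv} proves Theorem \ref{thm:conv}. Appendix \ref{app:local} analyzes the second decoding stage for both designs. Appendices \ref{app:nc} and \ref{app:eff} complete the proofs of Theorems \ref{thm:nc} and \ref{thm:eff}. Appendix \ref{app:cor} proves Corollary \ref{cor}.

\subsection{Useful Technical Lemmas}

We use the Chernoff, Efron--Stein and bounded differences inequalities in their standard forms \cite{BLM}. We also use Harris's inequality: two nonincreasing functions of independent bits have nonnegative covariance.

\begin{lem}[Self-Bounding Functions, \cite{MR}]\label{lem:self}
Let $f\ge0$ be a function of finitely many independent bits, and let $f_i$ be its minimum over the $i$-th bit. Suppose that $f-f_i\le1$ for all $i$, and $\sum_i(f-f_i)\le af$ with $a\ge1$. Then
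\[
\PP(f\le\EE f-x)\le\exp\Big(-\frac{x^2}{2(a\EE f+x/3)}\Big)\qquad(x>0).
\]
In particular, $\PP(f\le\EE f/2)\le e^{-\EE f/(10a)}$.
\end{lem}

Write $\Lc(T)$ for the likelihood of $\Yv$ when the defective set is $T$. The next bound is standard \cite{VH}.

\begin{lem}[Change of Measure]\label{lem:com}
Fix a design and a prior $P$ for $S$. For any probability density $f$ of $\Yv$, any $\gamma>0$ and any decoder,
\[
\PP(\widehat S=S)\le\PP\big(P(S)\Lc(S)>e^{-\gamma}f(\Yv)\big)+e^{-\gamma}.
\]
\end{lem}
\begin{proof}
Outside the displayed event, the probability of success is at most the integral of $e^{-\gamma}f\sum_T\one\{\widehat S=T\}$, which is $e^{-\gamma}$.
\end{proof}

Call a channel \emph{regular} if its output alphabet is finite, every $W_u(y)$ is positive, and $W_0\ne W_1$.

\begin{lem}[Regular Approximation]\label{lem:approx}
Fix $\epsilon>0$ and finitely many $q,s\in(0,1)$. Some random map of the output produces a regular channel and changes each of these $I(q)$ and $Z(s)$ by at most $\epsilon$. No random map of the output decreases $Z$ at any point.
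\end{lem}
\begin{proof}
Since $w_0+w_1=1$, both $I(q)$ and $Z(s)$ are $\mu$-integrals of continuous functions of $w_1\in[0,1]$. Cut $[0,1]$ into $m$ equal intervals, and report only the one containing $w_1(Y)$. This replaces $w_1$ by its average over a cell, so the integrals converge as $m\to\infty$. Next, replace the reported symbol by a uniform one with a small probability. On a fixed finite alphabet, $I(q)$ and $Z(s)$ are continuous in the channel. The last assertion is H\"older's inequality.
\end{proof}

\section{Properties of the Threshold}\label{app:prop}

Put $x=q(1-Z(s))$, so that $F=-\log(1-x)$. Since $z_0\le Z(s)<1$, we have
\begin{equation}\label{eq:elem}
0<x<q,\qquad 1-x\ge z_0,\qquad x\le F\le\frac x{1-x},\qquad q\,\partial_qF=\frac x{1-x}\le\frac F{z_0}.
\end{equation}

\begin{lem}[Concavity]\label{lem:concave}
For every channel and every $\theta\in(0,1]$, the function $\Psi$ is concave on $(0,1]$.
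\end{lem}
\begin{proof}
As $g$ is bounded, $\Psi$ is continuous at $1$, so it suffices to work on $(0,1)$. By Lemma \ref{lem:approx}, the values of $\Psi$ at any three points are simultaneous limits of the values for regular channels. We may therefore assume that the channel is regular.

Then $Z$ is smooth on $[0,1]$, with $Z(0)=Z(1)=1$ and $Z''>0$. Also $ZZ''\ge(Z')^2$ by Cauchy--Schwarz. Writing subscripts for partial derivatives,
\begin{gather*}
qF_q=\frac x{1-x},\qquad F_{qq}=F_q^2,\qquad F_s=-\frac{qZ'}{1-x},\qquad qF_{qs}=\frac{F_s}{1-x},\\
-F_{ss}=\frac{qZ''}{1-x}-F_s^2\ge F_s^2\Big(\frac{1-x}{qZ}-1\Big)=F_s^2\,\frac{1-q}{q-x}.
\end{gather*}
The last line gives $F_{ss}<0$ when $F_s\neq0$, and $Z''>0$ gives it when $F_s=0$.

The function $H=F/\omega$ vanishes at $s=0,1$ and is positive in between. At any critical point in $s$ we have $F_s=F\omega'/\omega$ and $H_{ss}=F_{ss}/\omega<0$. Thus the maximizer $s(q)$ is unique and interior, and is smooth by the implicit function theorem. At $s=s(q)$ we have $g'=H_q$ and $g''=H_{qq}-H_{qs}^2/H_{ss}$, that is,
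\[
\omega g=F,\qquad \omega g'=F_q,\qquad \omega g''=F_{qq}+\frac{(F_{qs}-F_qF_s/F)^2}{-F_{ss}}.
\]
Now $q(F_{qs}-F_qF_s/F)=\frac{F_s}{1-x}(1-\frac xF)$, and $0\le1-\frac xF\le x$ by \eqref{eq:elem}. Hence
\[
q^2\omega g''\le\frac{x^2}{(1-x)^2}\Big(1+\frac{q-x}{1-q}\Big)=\frac{x^2}{(1-x)(1-q)}.
\]
Using $F\le\frac x{1-x}$ and $\log\frac1q\le\frac{1-q}q$, we conclude that
\[
q^2\omega\Psi''=F-\frac{2x}{1-x}+q^2\omega g''\log\frac1q\le-\frac x{1-x}+\frac{x^2}{q(1-x)}<0.\qedhere
\]
\end{proof}

\begin{lem}[Integral Formula]\label{lem:int}
For a regular channel, $\varphi(u):=e^uD(W_1\|Q_{e^{-u}})$ is nonincreasing on $[0,\infty)$, and
\[
I(e^{-\nu})=e^{-\nu}\int_0^\nu\varphi(u)\,du.
\]
In particular, $q^{1-\alpha}I(q^\alpha)\ge\alpha I(q)$ for $\alpha\in[0,1]$. Moreover, if $\theta=0$, then $\Psi\ge I$ for every channel.
\end{lem}
\begin{proof}
The map $q\mapsto D(W_1\|Q_q)$ is convex and vanishes at $0$, so its ratio to $q$ is nondecreasing. Since $I'(q)=D(W_0\|Q_q)-D(W_1\|Q_q)$, the derivative of $e^uI(e^{-u})$ is $\varphi(u)$. This gives the formula, and monotonicity of $\varphi$ gives the first inequality.

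Let $\theta=0$ and $q=e^{-\nu}$. Letting $s\to0$ gives $\Psi(q)\ge\nu qD(W_1\|W_0)=\nu q\varphi(0)\ge I(q)$. This extends to all channels by Lemma \ref{lem:approx}.
\end{proof}

\section{Converse Analysis for Arbitrary Designs}\label{app:conv}

All bounds below are uniform over designs. We may therefore take the design and the decoder to be deterministic.

\subsection{The Case $\theta=0$}

By Lemma \ref{lem:int}, $c^*=1/\mathsf C$, where $\mathsf C=\max_qI(q)$ is the capacity, so this case is the usual capacity bound. The maximizer $q^*$ lies in $(0,1)$ and satisfies $D(W_0\|Q_{q^*})=D(W_1\|Q_{q^*})=\mathsf C$. Let $f$ be the density of $Q_{q^*}^{\otimes n}$. Given $S$, the variable $\log(\Lc(S)/f(\Yv))$ has mean $n\mathsf C\le(1-\eta)k\log p$ and variance $O(n)$. Since $\log\binom pk\sim k\log p$, Chebyshev's inequality and Lemma \ref{lem:com} with $\gamma=\frac\eta2k\log p$ give $\pe\to1$.

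From now on $\theta>0$, so every power of $\log p$ is $k^{o(1)}$.

\subsection{Reduction to Two Conditions}

Let each item be defective independently with probability $\pi=k/p$. Under this prior $\PP(|S|=k)=\Omega(k^{-1/2})$, and conditioning on $|S|=k$ gives the original prior. It thus suffices to show that under the independent prior,
\begin{equation}\label{eq:goal}
\PP(\widehat S=S)=o(k^{-1/2}).
\end{equation}

We first clean the design, as in \cite{Opt}. With probability at least $1-ne^{-\log^2p}$, every test with more than $\pi^{-1}\log^2p$ items contains a defective. The decoder can simulate such tests itself, so deleting them changes the optimal success probability by $o(k^{-1/2})$.

The remaining tests have total size $O(p\log^3p)$. Hence only $O(p/\log p)$ items lie in more than $\dm:=\lceil\log^4p\rceil$ tests. Reveal the status of these items to the decoder and remove them. Delete each test containing a revealed defective, since it too can be simulated. Finally, add empty tests to restore the total to $n$.

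It now suffices to prove \eqref{eq:goal} for designs on $(1-o(1))p$ items in which test $t$ has size $r_t\le\pi^{-1}\log^2p$ and every item lies in at most $\dm$ tests.

Let $q_t=(1-\pi)^{r_t}$ and $\bar q=\frac1n\sum_tq_t$. We have $n\le(1-\eta)c(\bar q)k\log p$ if $\bar q<1$. By concavity of $I$ and Lemma \ref{lem:concave}, at least one of the following holds:
\begin{itemize}
\item \textbf{(C1)} $\theta<1$ and $\sum_tI(q_t)\le(1-\eta)(1-\theta)k\log p$;
\item \textbf{(C2)} $\sum_t\Psi(q_t)\le(1-\eta)k\log p$.
\end{itemize}
If $\bar q=1$, then (C2) holds trivially.

\subsection{Failure under (C1)}

Let $f$ be the density of $\prod_tQ_{q_t}$, and write
\[
\imath=\log\frac{\Lc(S)}{f(\Yv)}=\sum_t\imath_t,\qquad \imath_t=\log\frac{w_{U_t}(Y_t)}{q_tw_0(Y_t)+(1-q_t)w_1(Y_t)}.
\]
Then $\EE\imath=\sum_tI(q_t)$, and empty tests contribute zero. For the other tests, $\min\{q_t,1-q_t\}\ge e^{-2\log^2p}$, so $\imath_t\le2\log^2p$. Also $\PP(\imath_t<-x\mid S)\le e^{-x}$. The terms are independent given $S$, so $\mathrm{Var}(\imath\mid S)=O(n\log^4p)$.

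Each $\EE[\imath_t\mid S]$ lies in $[0,2\log^2p]$. Changing the status of one item therefore changes $\EE[\imath\mid S]$ by at most $2\dm\log^2p$. By Efron--Stein, the variance of $\EE[\imath\mid S]$ is at most $p\pi(2\dm\log^2p)^2$. Thus $\mathrm{Var}(\imath)\le k^{1+o(1)}$.

The prior satisfies $-\log P(S)\ge|S|\log\frac pk$, and $|S|$ has mean $(1-o(1))k$ and variance at most $k$. By Chebyshev's inequality, with probability $1-k^{-1+o(1)}$,
\[
\imath+\log P(S)\le-\tfrac\eta2(1-\theta)k\log p.
\]
Lemma \ref{lem:com} now gives \eqref{eq:goal}.

\subsection{Failure under (C2)}

Let $\tau=\log\frac{1-\pi}\pi=(1-\theta+o(1))\log p$. For independent $Y_i'\sim W_1$, define
\[
\beta(m)=\EE\min\Big\{1,e^\tau\prod_{i=1}^m\frac{w_0(Y_i')}{w_1(Y_i')}\Big\}=\int\min\{w_1^{\otimes m},e^\tau w_0^{\otimes m}\}\,d\mu^{\otimes m}.
\]
Up to a factor $\pi$, this is the Bayes error for classifying one item from $m$ informative tests. Clearly $0\le\beta\le1$. Integrating out one coordinate shows that $\beta$ is nonincreasing.

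Let $M_j$ be the number of tests that contain $j$ and no defective other than $j$. Call a set of items \emph{separated} if no test contains two of them, and put
\[
\Phi(S)=\max_{J\subseteq S\text{ separated}}\ \sum_{j\in J}\beta(M_j).
\]
We show that recovery is unlikely when $\EE\Phi$ is large, and then bound $\EE\Phi$ from below.

\begin{lem}\label{lem:post}
Every decoder satisfies $\PP(\widehat S=S)^2\le\EE e^{-\Phi/2}$.
\end{lem}
\begin{proof}
Let $\Pi(\cdot\mid\Yv)$ be the posterior distribution of $S$. Then
\[
\PP(\widehat S=S)^2=\big(\EE\,\Pi(\widehat S\mid\Yv)\big)^2\le\EE\sum_T\Pi(T\mid\Yv)^2=\EE\,\Pi(S\mid\Yv).
\]
Fix $S$ and a set $J$ attaining $\Phi(S)$. For $j\in J$, let $R_j=e^\tau\prod_tw_0(Y_t)/w_1(Y_t)$, where the product is over the $M_j$ tests whose only defective is $j$. The $R_j$ are independent given $S$.

As $J$ is separated, removing a subset $J'\subseteq J$ from $S$ turns negative exactly the tests whose only defective is a member of $J'$. Hence $\Pi(S\setminus J'\mid\Yv)=\Pi(S\mid\Yv)\prod_{j\in J'}R_j$. Summing over $J'$ gives
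\[
\Pi(S\mid\Yv)\le\prod_{j\in J}\frac1{1+R_j}\le\prod_{j\in J}\Big(1-\tfrac12\min\{1,R_j\}\Big).
\]
The conditional mean of the right side is $\prod_{j\in J}(1-\beta(M_j)/2)\le e^{-\Phi(S)/2}$.
\end{proof}

\begin{lem}\label{lem:conc}
We have $\PP(\Phi\le\EE\Phi/2)\le\exp\big(-\EE\Phi/(10(\dm+1)^2)\big)$.
\end{lem}
\begin{proof}
Adding a defective cannot increase any $M_j$, so $\Phi$ is nondecreasing in $S$. Fix $S$ and an optimal $J$. For $i\in S$ and $j\in J$, write $i\to j$ if $i=j$, or if the defectives in some test are exactly $i$ and $j$. Unless $i\to j$, removing $i$ leaves $M_j$ unchanged. Using the separated set $J\setminus\{i\}$, we get
\[
0\le\Phi(S)-\Phi(S\setminus\{i\})\le\sum_{j\in J:\,i\to j}\beta(M_j).
\]
Each item is related to at most $\dm+1$ items in either direction. So every such difference is at most $\dm+1$, and their sum over $i$ is at most $(\dm+1)\Phi(S)$. Apply Lemma \ref{lem:self} to $f=\Phi/(\dm+1)$ with $a=\dm+1$.
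\end{proof}

For a nonempty test $t$, let $a_t=(1-\pi)^{r_t-1}$. Then $M_j=\sum_{t\ni j}\xi_t$, where $\xi_t\sim\mathrm{Bernoulli}(a_t)$ indicates that $t$ has no defective other than $j$. Let $N_j=\sum_{t\ni j}\xi_t'$, where the $\xi'_t\sim\mathrm{Bernoulli}(a_t)$ are independent of each other and of $S$. The next proof uses the known convex ordering of sums of associated variables \cite{DDR}.

\begin{lem}[Removing Correlations]\label{lem:cx}
For every item $j$, we have $\EE\beta(M_j)\ge\EE\beta(N_j)/(\dm+1)$.
\end{lem}
\begin{proof}
Let $h$ be convex, and replace the $\xi_t$ by the $\xi_t'$ one at a time. At the step for $t$, let $R$ be the sum of the other current terms. Given the variables $\xi'$, both $\xi_t$ and $h(R+1)-h(R)$ are nonincreasing functions of the defectivity indicators. By Harris's inequality, $\EE h(R+\xi_t)\ge\EE h(R+\xi_t')$. Thus $\EE h(M_j)\ge\EE h(N_j)$.

Taking $h(x)=\max\{m+1-x,0\}$ gives $(m+1)\PP(M_j\le m)\ge\PP(N_j\le m)$. On $\{0,\dots,\dm\}$, the function $\beta$ is a nonnegative combination of the indicators $\one\{x\le m\}$ with $0\le m\le\dm$. The claim follows.
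\end{proof}

The following lemma is a version of the tilting bound of \cite{SGB} that is uniform over the design.

\begin{lem}[Error Exponent of One Item]\label{lem:tilt}
If $G_j:=\sum_{t\ni j}g(a_t)\le(1-\frac\eta2)\log p$, then $\EE\beta(N_j)\ge k^{-1+\eta/2-o(1)}$.
\end{lem}
\begin{proof}
With independent $Y_t'\sim W_1$, let $V=\tau+\sum_{t\ni j:\,\xi_t'=1}\log\frac{w_0(Y_t')}{w_1(Y_t')}$, which may equal $-\infty$. Then $\EE\beta(N_j)=\EE\min\{1,e^V\}$. For $s\in(0,1)$, put
\[
K(s):=\log\EE e^{sV}=s\tau-\sum_{t\ni j}F(a_t,s).
\]
This function is smooth and convex. Since $\sum_{t\ni j}F(a_t,s)\le\omega(s)G_j$, we have $|K|\le\log p$ and, uniformly in $s$,
\begin{equation}\label{eq:K}
K(s)\ge-\big((1-\tfrac\eta2)\theta+o(1)\big)\log p.
\end{equation}

Let $\EE_s$ be expectation under the law tilted by $e^{sV-K(s)}$. Under this law, $V$ has mean $K'(s)$ and variance $K''(s)$. The function $h(v)=\max\{sv,-(1-s)v\}$ is $1$-Lipschitz, so Jensen's inequality gives
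\begin{equation}\label{eq:jensen}
\log\EE\min\{1,e^V\}=K(s)+\log\EE_se^{-h(V)}\ge K(s)-h(K'(s))-\sqrt{K''(s)}.
\end{equation}

Set $\epsilon=(\log p)^{-1/4}\le\frac14$, and let $s$ minimize $K$ on $[\epsilon,1-\epsilon]$. If $s$ is interior, then $h(K'(s))=0$. If $s=\epsilon$, convexity gives
\[
0\le K'(\epsilon)\le\frac{K(1/2)-K(\epsilon)}{1/2-\epsilon}\le8\log p,
\]
so $h(K'(s))\le8\epsilon\log p$. The case $s=1-\epsilon$ is symmetric.

It remains to bound $K''(s)$. Since $v^2e^{-\epsilon v}\le\epsilon^{-2}$ for $v\ge0$, splitting according to whether $w_0\le w_1$ gives
\[
Z''(s)=\int_{w_0w_1>0}w_1^{1-s}w_0^s\log^2\frac{w_0}{w_1}\,d\mu\le2\epsilon^{-2}.
\]
By \eqref{eq:elem}, $(1-Z(\frac12))\sum_{t\ni j}a_t\le\sum_{t\ni j}F(a_t,\frac12)\le\log p$. Therefore
\[
K''(s)\le\sum_{t\ni j}\frac{a_tZ''(s)}{1-a_t+a_tZ(s)}=O(\epsilon^{-2}\log p).
\]
Both error terms in \eqref{eq:jensen} are thus $O((\log p)^{3/4})$. The claim follows from \eqref{eq:K} and $\log k\sim\theta\log p$.
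\end{proof}

\textbf{Wrapping up.} The last inequality in \eqref{eq:elem} gives $g(a_t)\le(1-\pi)^{-1/z_0}g(q_t)$. Also $r_t\le\pi^{-1}\log(1/q_t)$. Hence (C2) implies
\[
\sum_jG_j=\sum_{t:\,r_t>0}r_tg(a_t)\le\frac{1+o(1)}\pi\sum_t\Psi(q_t)\le(1-\eta+o(1))\,p\log p.
\]
As $\frac{1-\eta}{1-\eta/2}\le1-\frac\eta2$, Markov's inequality shows that at least $\eta p/3$ items satisfy the hypothesis of Lemma \ref{lem:tilt}. Since $M_j$ is independent of the status of $j$, Lemma \ref{lem:cx} gives
\[
\EE\sum_{j\in S}\beta(M_j)=\pi\sum_j\EE\beta(M_j)\ge k^{\eta/2-o(1)}.
\]

Each test contains at most $\log^2p$ defectives on average. By the Chernoff bound, with probability at least $1-n2^{-6\log^2p}$, no test contains more than $6\log^2p$. On this event, greedy coloring splits $S$ into at most $6\dm\log^2p+1$ separated sets. The complementary event contributes $o(1)$ to the last display, so $\EE\Phi\ge k^{\eta/2-o(1)}$. Lemmas \ref{lem:post} and \ref{lem:conc} now give
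\[
\PP(\widehat S=S)\le\exp\big(-k^{\eta/2-o(1)}\big).
\]
This proves \eqref{eq:goal}, and with it Theorem \ref{thm:conv}. \qed

\section{Second-Stage Achievability Analysis for Both Designs}\label{app:local}

Fix $q=e^{-\nu}$ and $c>c(q)$. Then for some $s\in(0,1)$ and $\kappa>0$,
\begin{equation}\label{eq:slack}
cI(q)>1-\theta,\qquad c\nu F(q,s)>\omega(s)+2\kappa.
\end{equation}
By Lemma \ref{lem:approx}, the decoder can process the outcomes so that the channel becomes regular and \eqref{eq:slack} still holds. We assume that this has been done. Let $\lambda(y)=\log\frac{W_1(y)}{W_0(y)}$ and $A=\max_y|\lambda(y)|$.

\subsection{A Family of Designs}

Fix integers $B\ge L\ge1$. Split the items into \emph{compartments} $V_1,\dots,V_B$ whose sizes differ by at most one. Take $B+L-1$ \emph{blocks} of $b\sim ck\log p/B$ tests each, and let $\Delta\sim c\nu\log p$ be a multiple of $L$. Each item of $V_i$ makes $\Delta/L$ independent uniform placements in each of the blocks $i,\dots,i+L-1$. The case $B=L=1$ is the near-constant weight design.

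Let $\Tv_j$ be the multiset of placements of item $j$. Sums over $\Tv_j$ count multiplicity. Given the tests, the multiplicities are independent of $(S,\Yv)$, so using them amounts only to randomizing the decoder. Let $r(t)$ be the block of test $t$, and let $\Gamma(T)$ be the set of tests containing an item of $T$.

With high probability, $|S\cap V_i|=(1+o(1))k/B$ for every $i$. We condition on such an $S$ from now on.

Generate independent $Y_t^0\sim W_0$ and $Y_t^1\sim W_1$, and set $Y_t=Y_t^{U_t}$. The \emph{type} of test $t$ as seen by item $j$ is
\[
\sigma_t^j=(H_t^j,Y_t^0,Y_t^1),\qquad H_t^j=\big\{i:\ t\in\Gamma\big((S\cap V_i)\setminus\{j\}\big)\big\}.
\]
For $t\in\Tv_j$, the outcome $Y_t$ equals $Y_t^0$ if $j\notin S$ and $H_t^j=\emptyset$, and equals $Y_t^1$ otherwise. Let $\mathsf P_r$ be the law of a type $(H,Y^0,Y^1)$ in which each compartment using block $r$ belongs to $H$ independently with probability $1-e^{-\nu/L}$, independently of $Y^0$ and $Y^1$.

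\begin{lem}[Typical Types]\label{lem:types}
There are events $\mathcal T\subseteq\bigcap_j\mathcal T_j$, with $\PP(\mathcal T)\to1$, such that the following holds. The event $\mathcal T_j$ is determined by $(Y_t^0,Y_t^1)_t$ and the placements of $S\setminus\{j\}$. Given any values of these variables in $\mathcal T_j$, the types of the $\Delta$ placements of $j$ are independent. Those in block $r$ have law within $o(1)$ of $\mathsf P_r$, uniformly in $j$.
\end{lem}
\begin{proof}
First compute types using all of $S$. Each compartment using block $r$ makes $(1+o(1))\nu b/L$ defective placements there. So the expected frequency of each type in that block tends to its $\mathsf P_r$-probability. Each count is a function of $O(b)$ independent variables with differences at most one, and hence has variance $O(b)$.

Thus, for some $\epsilon_p\to0$, all frequencies are within $\epsilon_p$ of their limits with high probability. Call this event $\mathcal T$. Let $\mathcal T_j$ be the event that the frequencies of the types $\sigma^j_t$ are within $\epsilon_p+\Delta/b=o(1)$ of their limits. Removing $j$ changes at most $\Delta$ types, so $\mathcal T\subseteq\mathcal T_j$. Given the stated variables, the placements of $j$ are independent uniform samples from their blocks.
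\end{proof}

Since $\Delta=O(\log p)$, it follows that for $j\in V_i$ and any fixed real functions $f_r$,
\begin{equation}\label{eq:mgf}
\EE\Big[\one_{\mathcal T}\exp\sum_{t\in\Tv_j}f_{r(t)}(\sigma_t^j)\Big]\le p^{o(1)}\prod_{r=i}^{i+L-1}\big(\EE_{\mathsf P_r}e^{f_r}\big)^{\Delta/L}.
\end{equation}

Given $\epsilon>0$, say that $j$ is \emph{disturbed} by a set $E$ of items if at least $6\epsilon\Delta$ of its placements lie in $\Gamma(E\setminus\{j\})$.

\begin{lem}[Expansion]\label{lem:exp}
For each $\epsilon>0$ there is $\delta\in(0,1)$ such that, with high probability, every set $E$ with $|E|\le\delta k/2$ disturbs at most $|E|/2$ items.
\end{lem}
\begin{proof}
Reveal the placements of a set $T$ of $a\le\delta k$ items one at a time. Each hits an already used test with conditional probability at most $a\Delta/b\le2\nu B\delta$. So $\epsilon a\Delta$ or more repeats occur with probability at most $2^{a\Delta}(2\nu B\delta)^{\epsilon a\Delta}$. This is at most $p^{-2a}$ when $\delta$ is a small enough constant. By a union bound, with high probability,
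\begin{equation}\label{eq:exp}
|\Gamma(T)|\ge(1-\epsilon)\Delta|T|\qquad\text{whenever }|T|\le\delta k.
\end{equation}

The empty set disturbs no item. Suppose that a nonempty $E$ with $|E|\le\delta k/2$ disturbs every item of a set $E'$ of size $\lfloor|E|/2\rfloor+1$. Then $T=E\cup E'$ satisfies $|T|\le\delta k$ and $|T|<3|E'|$. At least $6\epsilon\Delta|E'|$ placements of $T$ lie in tests that receive two or more placements of $T$. Hence $|\Gamma(T)|\le\Delta|T|-3\epsilon\Delta|E'|$, contradicting \eqref{eq:exp}.
\end{proof}

\subsection{From Partial to Exact Recovery}

For an estimate $T$ of $S$, define
\[
\Lambda_j(T)=\sum_{t\in\Tv_j}\one\{t\notin\Gamma(T\setminus\{j\})\}\,\lambda(Y_t),\qquad \mathsf U(T)=\{j:\Lambda_j(T)\ge(1-\theta)\log p\}.
\]

\begin{lem}[Clean-Up]\label{lem:clean}
There is $\delta>0$ such that, with high probability, $\lceil\log_2k\rceil+1$ applications of $\mathsf U$ take every $T$ with $|T\triangle S|\le\delta k/2$ to $S$.
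\end{lem}
\begin{proof}
At most $L$ compartments use any block, so $\mathsf P_r(H=\emptyset)\ge q$. Also
\[
\EE_{W_1}e^{-s\lambda}=\EE_{W_0}e^{(1-s)\lambda}=Z(s).
\]
Apply \eqref{eq:mgf} to $-s\Lambda_j(S)$ for $j\in S$, and to $(1-s)\Lambda_j(S)$ for $j\notin S$. In both cases the right side is at most $p^{o(1)}e^{-\Delta F(q,s)}\le p^{-\omega(s)-2\kappa+o(1)}$. Markov's inequality gives
\begin{align*}
\PP\big(\mathcal T,\ \Lambda_j(S)\le(1-\theta+\kappa)\log p\big)&\le p^{-\theta-\kappa+o(1)}&&(j\in S),\\
\PP\big(\mathcal T,\ \Lambda_j(S)\ge(1-\theta-\kappa)\log p\big)&\le p^{-1-\kappa+o(1)}&&(j\notin S).
\end{align*}
By a union bound, with high probability every $\Lambda_j(S)$ is on the correct side of $(1-\theta)\log p$ by a margin of $\kappa\log p$.

Apply Lemma \ref{lem:exp} with $\epsilon=\kappa/(7Ac\nu)$. If $j$ is not disturbed by $T\triangle S$, then $|\Lambda_j(T)-\Lambda_j(S)|\le6\epsilon\Delta A<\kappa\log p$, so $\mathsf U(T)$ classifies $j$ correctly. Hence $|\mathsf U(T)\triangle S|\le|T\triangle S|/2$, and we iterate.
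\end{proof}

\section{First-Stage Achievability Analysis for Near-Constant Weight Designs}\label{app:nc}

Take $B=L=1$. By Lemma \ref{lem:clean}, it suffices to prove the following for each fixed $\delta'\in(0,1)$: with high probability, every $k$-set $T$ with $|S\setminus T|\ge\delta'k$ has $\Lc(T)<\Lc(S)$. The maximum-likelihood estimate is then a valid starting point for the clean-up.

Let $\gamma=cI(q)-(1-\theta)>0$. For $J\subseteq S$ of size $\ell=\alpha k$ with $\alpha\ge\delta'$, put $q_\ell=e^{-\ell\Delta/n}=q^\alpha+o(1)$, and
\[
R_J=\prod_{t\in\Gamma(S\setminus J)}W_1(Y_t)\prod_{t\notin\Gamma(S\setminus J)}Q_{q_\ell}(Y_t),\qquad \gamma_\ell=\Big(\alpha(1-\theta)+\frac{\delta'\gamma}2\Big)k\log p.
\]

\textbf{The true set.} The variable $\log(\Lc(S)/R_J)$ is a sum over the tests outside $\Gamma(S\setminus J)$, with terms bounded by $A$. By Lemma \ref{lem:int}, its mean is
\[
n\big(q^{1-\alpha}I(q^\alpha)+o(1)\big)\ge\big(\alpha(1-\theta)+\alpha\gamma-o(1)\big)k\log p.
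\]
It is a function of $O(n)$ independent placements and pairs $(Y_t^0,Y_t^1)$, with differences at most $4A$. Thus it is at most $\gamma_\ell$ with probability $e^{-\Omega(n)}$. There are at most $2^k=e^{o(n)}$ sets $J$, so with high probability $\Lc(S)>e^{\gamma_\ell}R_J$ for all of them.

\textbf{Incorrect sets.} Let $T=(S\setminus J)\cup J'$, where $J'$ consists of $\ell$ non-defectives. Condition on $\Yv$ and on the placements of $S$. If $J'$ made a Poisson number of placements with mean $\ell\Delta$, it would miss each test independently with probability $q_\ell$. The mean of $\Lc(T)$ would then be exactly $R_J$. This Poisson variable equals $\ell\Delta$ with probability at least $1/(e\sqrt{\ell\Delta})$, so the actual conditional mean is at most $e\sqrt{\ell\Delta}\,R_J$. Hence
\[
\PP\big(\Lc(T)\ge e^{\gamma_\ell}R_J\big)\le e\sqrt{k\Delta}\,e^{-\gamma_\ell}.
\]
For each $J$ there are at most $(ep/\ell)^\ell=\exp\big((\alpha(1-\theta)+o(1))k\log p\big)$ choices of $J'$. A union bound over $J$ and $J'$ shows that, with high probability, $\Lc(T)<e^{\gamma_\ell}R_J<\Lc(S)$ for all such $T$. This proves Theorem \ref{thm:nc}. \qed

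\section{First-Stage Achievability Analysis for Spatially Coupled Designs}\label{app:eff}

Choose $q$ and $c$ with $c(q)<c<(1+\eta)c^*$. By Lemma \ref{lem:int} and \eqref{eq:slack}, we can fix $L$ so large that
\begin{equation}\label{eq:riemann}
4\gamma:=\frac{c\nu q}L\sum_{h=1}^L\varphi\Big(\frac{\nu h}L\Big)-(1-\theta)>0.
\end{equation}
Then fix $B\ge L$ with $c(B+L-1)/B<(1+\eta)c^*$. The design has at most $(1+\eta)n^*$ tests for large $p$.

\textbf{The decoder.} For $i\le r\le i+L-1$, exactly $\min\{r,B\}-i+1$ compartments of index at least $i$ use block $r$. Put
\[
q_{i,r}=\exp\big(-\nu(\min\{r,B\}-i+1)/L\big).
\]
For $j\in V_i$ and $T\subseteq V_1\cup\dots\cup V_{i-1}$, define
\[
\Sigma_j(T)=\sum_{t\in\Tv_j}\one\{t\notin\Gamma(T)\}\log\frac{W_1(Y_t)}{Q_{q_{i,r(t)}}(Y_t)}.
\]
Each term is bounded by $A$. Start with $T_0=\emptyset$, and for $i=1,\dots,B$ set
\[
T_i=T_{i-1}\cup\{j\in V_i:\Sigma_j(T_{i-1})\ge(1-\theta+2\gamma)\log p\}.
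\]
Then apply the clean-up of Lemma \ref{lem:clean} to $T_B$. Each of the $O(\log k)$ passes takes $O(p\Delta+n)$ operations, for a total of $O(p\log^2p)$.

\textbf{Scores under a correct past.} Let $S_i=S\cap(V_1\cup\dots\cup V_i)$. Call $j\in V_i$ \emph{exceptional} if either
\begin{itemize}
\item $j\notin S$ and $\Sigma_j(S_{i-1})\ge(1-\theta+\gamma)\log p$; or
\item $j\in S$ and $\Sigma_j(S_{i-1})\le(1-\theta+3\gamma)\log p$.
\end{itemize}
Each term of $\Sigma_j(S_{i-1})$ is a fixed function of the type $\sigma_t^j$.

Suppose that $j\notin S$. Under $\mathsf P_r$, given that $H$ contains no index below $i$, the outcome has law $Q_{q_{i,r}}$. The exponential of each term therefore has mean one. By \eqref{eq:mgf}, the expected number of exceptional non-defectives on $\mathcal T$ is at most $p^{\theta-\gamma+o(1)}=o(k)$.

Suppose that $j\in S$, and consider block $r=i+h-1$, where $1\le h\le L$. At most $L-h$ earlier compartments use this block, and $q_{i,r}\ge e^{-\nu h/L}$. As $D(W_1\|Q_q)$ is nondecreasing in $q$, the $\mathsf P_r$-mean of a term is at least
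\[
e^{-\nu(L-h)/L}D(W_1\|Q_{e^{-\nu h/L}})=q\,\varphi(\nu h/L).
\]
By Lemma \ref{lem:types} and \eqref{eq:riemann}, on $\mathcal T_j$ the score has conditional mean at least $(1-\theta+4\gamma-o(1))\log p$ and conditional variance $O(\log p)$. So $j$ is exceptional with probability $o(1)$.

By Markov's inequality, with high probability there are only $o(k)$ exceptional items in total.

\textbf{Propagation of errors.} Apply Lemma \ref{lem:exp} with $\epsilon=\gamma/(7Ac\nu)$, and let $E_i=T_i\triangle S_i$. If $j\in V_i$ is not disturbed by $E_{i-1}$, then $|\Sigma_j(T_{i-1})-\Sigma_j(S_{i-1})|<\gamma\log p$. If it is also not exceptional, it is classified correctly. Therefore, as long as $|E_{i-1}|=o(k)$,
\[
|E_i|\le\tfrac32|E_{i-1}|+o(k).
\]
Since $B$ is fixed, induction gives $|T_B\triangle S|=o(k)$. Lemma \ref{lem:clean} completes the proof of Theorem \ref{thm:eff}. \qed

\section{Proof of Corollary \ref{cor}}\label{app:cor}

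Let $q=e^{-\nu}$. For $u\in\{0,1\}$, let $P_u$ be the law on $\{*,0,1\}$ with $P_u(*)=1-q$ and $P_u(y)=qW_u(y)$.

\textbf{Part (a).} Writing $D(a\|a')$ for binary relative entropy, the threshold of \cite{CS} is
\[
n^*_{\rm NC}(\nu)=k\log\frac pk\cdot\max\Big\{\frac1{I(q)},\ \frac1{(1-\theta)\nu q\min_{C,\zeta}\max\{f_1/\theta,f_2\}}\Big\}.
\]
Here $C\in(0,1/q)$, $\zeta\in(0,1)$, and
\begin{align*}
qf_1&=D(Cq\|q)+Cq\,D(\zeta\|\rho),\\
qf_2&=\min_{|C(1-2\zeta)|\le d\le1/q}\Big[D(dq\|q)+dq\,D\Big(\frac12+\frac{C(1-2\zeta)}{2d}\Big\|\rho\Big)\Big].
\end{align*}
Let $P(0)=Cq\zeta$ and $P(1)=Cq(1-\zeta)$, with the remaining mass on $*$, and put $\tilde\lambda=\log(P_1/P_0)$. By the chain rule, $qf_1=D(P\|P_1)$. Likewise, $qf_2$ is the minimum of $D(P'\|P_0)$ over laws $P'$ with $\EE_{P'}\tilde\lambda=\EE_P\tilde\lambda$.

Since $\EE_{P_1}e^{-s\tilde\lambda}=\EE_{P_0}e^{(1-s)\tilde\lambda}=e^{-F(q,s)}$, the variational formula for relative entropy gives
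\begin{equation}\label{eq:dv}
D(P\|P_1)\ge F(q,s)-s\,\EE_P\tilde\lambda,\qquad D(P'\|P_0)\ge F(q,s)+(1-s)\,\EE_{P'}\tilde\lambda.
\end{equation}
Adding these with weights $1-s$ and $s$ shows that $q\max\{f_1/\theta,f_2\}\ge F(q,s)/\omega(s)$ for every $s$.

Now let $s$ attain $g(q)$, and take $P=P'\propto P_1^{1-s}P_0^s$. Then both parts of \eqref{eq:dv} are equalities, and $\EE_P\tilde\lambda=\partial_sF=(1-\theta)g(q)$. So $D(P\|P_1)=\theta g(q)$ and $D(P\|P_0)=g(q)$. Thus $q\min_{C,\zeta}\max\{f_1/\theta,f_2\}=g(q)$, and
\[
n^*_{\rm NC}(\nu)=\frac{c(q)}{1-\theta}\,k\log\frac pk.
\]
This proves (a), since $\log\frac pk\sim(1-\theta)\log p$.

\textbf{Part (b).} In \cite[Sec.~1.3]{SC}, $m_{\rm SPEX}=k\log\frac pk\cdot\inf_\nu\max\{c_{{\rm ex},1}(\nu,\theta),1/I(q)\}$. Theorem \ref{thm:conv} and the success of SPEX give $m_{\rm SPEX}\ge(1-o(1))n^*$. For the reverse inequality, it suffices to show that $c_{{\rm ex},1}\le c'$ whenever $c'(1-\theta)\Psi(q)>1$.

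For any law $P$, Jensen's inequality gives $(1-s)D(P\|P_1)+sD(P\|P_0)\ge F(q,s)$. Hence no $P$ satisfies both
\begin{equation}\label{eq:spex}
c'\nu(1-\theta)D(P\|P_1)\le\theta\qquad\text{and}\qquad c'\nu(1-\theta)D(P\|P_0)\le1.
\end{equation}
If $P(1)=yz$ and $P(0)=y(1-z)$, then $D(P\|P_u)=D(y\|q)+yD(z\|W_u(1))$. The conditions in \cite{SC} range over those $y$ with $c'\nu(1-\theta)D(y\|q)<\theta$. Taking $z=W_0(1)$, or $y=0$ when $W_1(1)=1$, the impossibility of \eqref{eq:spex} gives the condition that defines their auxiliary constant $c_{{\rm ex},0}$. Their value $z=\mathfrak z(y)$ satisfies the first inequality in \eqref{eq:spex}, so it violates the second. This is the condition that defines $c_{{\rm ex},1}$. \qed

\end{document}
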